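\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm m}}
\newcommand{\Ga}{\mathbf{G}_{\mathrm a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\tU}{\widetilde{U}}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{subsection}
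\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Witt vectors of algebraic stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borger proved that the Witt functor and the arithmetic jet functor preserve algebraic spaces, and Surendran has shown that the jet functor preserves algebraic stacks. We determine how far the statement about Witt vectors extends. An algebraic stack has an algebraic Witt stack if and only if, at the relevant primes, its stabilizers contain no $\alpha_p$ and no $\mu_p$ that deforms out of the special fiber. No finiteness, flatness or separation hypotheses are needed, and all of Borger's Witt functors are allowed. For the $p$-typical and big Witt vectors, we also determine exactly when the sheaf-theoretic Witt construction is already algebraic. The main tool is an analogue of van der Kallen's theorem for smooth maps and graded Witt vectors.
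\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$, and write $W_n$ for the functor of $p$-typical Witt vectors with $n+1$ components. It takes \'etale maps to \'etale maps, and so the Witt vectors of a scheme or an algebraic space can be formed by gluing. It does not take smooth maps to smooth maps: $W_1(\bZ[x])$ is not even flat over $W_1(\bZ)$. There is therefore no evident way to form the Witt vectors of an algebraic stack. This paper determines exactly when it can be done.

We work in the generality of Borger \cite{B1,B2}. Let $S$ be a separated scheme. Let $E$ be a finite set of closed points, defined by finitely presented ideals $\m$, whose local rings are discrete valuation rings with finite residue fields. Let $n=(n_\m)_{\m\in E}$ be a family of positive integers. Taking $S=\Spec\bZ$ gives the $p$-typical and the truncated big Witt vectors. The $E$-typical Witt functor $W_n$ on affine schemes induces adjoint functors on sheaves, and on stacks:
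\[
W_n^*(X)=\colim_{\Spec A\to X}\Spec W_n(A),\qquad W_{n*}(X)=X\circ W_n .
\]
The main theorem of \cite{B2} states that both preserve algebraic spaces and schemes. Surendran \cite{Su} recently proved that the jet functor $W_{n*}$ preserves algebraic stacks. For the Witt functor this is false. In fact $W_{n*}$ has no left adjoint on algebraic stacks at all, as soon as $E$ is nonempty (\ref{noadjoint}).

Let $X$ be an algebraic stack over $S$. By a \emph{Witt stack} of $X$ of length $n$, we mean an algebraic stack $\bW$ over $S$ with a map $h\colon W_n^*(X)\to\bW$ having the following properties.
\begin{itemize}
\item[(W1)] For every algebraic stack $Y$ over $S$, the map $h$ induces an equivalence $\Hom_S(\bW,Y)\to\Hom_S(X,W_{n*}(Y))$.
\item[(W2)] The ghost map $w_{\leq n}\colon\coprod_{[0,n]}X\to\bW$ is separated and is an isomorphism away from $E$, and its component $w_0$ is a closed immersion.
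\item[(W3)] The ghost map is acyclic. That is, $\bW$ has a smooth cover by affine schemes on whose preimages quasi-coherent sheaves have no higher cohomology.
\end{itemize}
Property (W1) determines $\bW$ and makes it functorial in $X$. When $X$ is an algebraic space, $W_n^*(X)$ has all three properties, its ghost map being integral (\cite{B2}, 15.7).

Call $X$ \emph{ordinary} if the following hold for each $\m\in E$, where $p$ is the residue characteristic of $\m$.
\begin{itemize}
\item[(O1)] For every geometric point $x$ of $X$ over $\m$, the group $\Aut(x)$ contains no copy of $\alpha_p$.
\item[(O2)] For every local ring $O$ faithfully flat over $\sO_{S,\m}$ and every $x\in X(O)$, every homomorphism $\mu_{p,O}\to\Aut(x)$ is trivial.
\end{itemize}
Condition (O1) allows tori and ordinary abelian varieties as stabilizers. Condition (O2) is empty if $\m$ is locally nilpotent on $X$.

\begin{thmA}
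An algebraic stack $X$ over $S$ has a Witt stack of length $n$ if and only if it is ordinary. When $S=\Spec\bZ$, the existence of any map from $W_n^*(X)$ to an algebraic stack satisfying \textup{(W2)} already forces $X$ to be ordinary.
\end{thmA}

The structure sheaf of the Witt stack computes the Witt vector cohomology of $X$ (\ref{cohomology}). Even so, $h$ need not be an isomorphism. The second theorem says when Borger's statement holds word for word.

\begin{thmB}
Let $X$ be an algebraic stack over $S$. Then $W_n^*(X)$ is algebraic if, for each $\m\in E$, every geometric point $x$ over $\m$ satisfies one of the following:
\begin{enumerate}
\item $\Aut(x)$ is \'etale;
\item $n_\m=1$, the ideal $\m\sO_X$ vanishes near $x$, and $\Aut(x)$ contains no $\alpha_p$.
\end{enumerate}
When $S=\Spec\bZ$, the converse holds. For any $S$, the converse holds with the clause about $\alpha_p$ omitted.
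\end{thmB}

In particular, if $X$ is flat over $S$ or every $n_\m$ is at least $2$, then $W_n^*(X)$ is algebraic if and only if $X$ is Deligne--Mumford near the fibers over $E$. The only case theorem B leaves undecided is that of a base other than $\Spec\bZ$, with $n_\m=1$ and $\m\sO_X=0$ near a point whose stabilizer contains $\alpha_p$. Table 1 gives some examples.

\begin{table}[t]
\begin{tabular}{|l|c|l|}
\hline
$X$ & $W_n^*(X)$ algebraic? & Witt stack\\
\hline\hline
Deligne--Mumford & yes & $W_n^*(X)$\\
$B\Gm$ over $\bF_p$ & only for $n=1$ & $B\Gm$ over $\bZ/p^{n+1}$\\
$[\bA^1/\Gm]$ over $\bF_p$ & only for $n=1$ & $[\bA^1/\Gm]$ over $\bZ/p^{n+1}$\\
$BA$ over $\bar\bF_p$ & only for $n=1$ & $B(\text{canonical lift of }A)$\\
$[\{xy=p\}/\Gm]$ over $\bZ$ & no & exists\\
\hline
$B\Gm$ over $\bZ$ & no & none\\
$B\Ga$, $B\mathrm{SL}_2$ over $\bF_p$ & no & none\\
\hline
\end{tabular}
\medskip
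\caption{Examples for the $p$-typical Witt vectors. Here $A$ is a nonzero ordinary abelian variety, and $x,y$ have weights $1,-1$. See \ref{examples}.}
\end{table}

\medskip\noindent{\large\emph{The method}}\medskip

Take the $p$-typical case. We show that an ordinary stack has smooth charts $U\to X$ on whose fibers $\mu_{p^n}^e$ acts freely, where $e$ is the relative dimension. The action grades the functions on $U$, and we keep only the sums of homogeneous Witt vectors. Unlike $W_n$, this smaller functor takes the groupoid $U\times_XU\rightrightarrows U$ to a smooth groupoid. Its quotient is the Witt stack.

\medskip\noindent{\large\emph{Earlier work}}\medskip

The $p$-typical Witt schemes are treated by Langer--Zink \cite{LZ}. The Deligne--Mumford case of the existence statements is immediate from \cite{B2}, 15.2. In characteristic $p$ it is used by Olsson \cite{Ol}, who also singles out stacks with acyclic Frobenius. Li and Yang \cite{LY} define the de Rham--Witt cohomology of smooth Artin stacks by descent.

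Witt vectors of $\bZ$-graded rings are known from topology; see Bauer \cite{Ba}. The use of Weil restriction to make equivariant charts is taken from Rydh \cite{Ry}, and slicing by \'etale multisections from Laumon--Moret-Bailly \cite{LMB}, 8.1. The resulting charts are in the spirit of the local structure theorems of \cite{AOV,AHR}. The obstruction coming from $\alpha_p$ is related to the fact that line bundles lift to Witt vectors while vector bundles need not \cite{DFL}. For another link between canonical lifts and Witt vectors, see Borger--Gurney \cite{BG}.

\section*{Conventions}

A stack is a stack in groupoids on the big \'etale site of \cite{B2}, 10.1, with the set-theoretic conventions made there. Limits and colimits are $2$-categorical, and colimits of stacks commute with base change. Algebraic spaces and algebraic stacks are those of \cite{SP}, with no separation conditions. \emph{Representable} means representable by algebraic spaces. Quotient stacks by group schemes are formed in the fppf topology. Geometric points have values in algebraically closed fields.

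\section{Stack-theoretic foundations}

\subsection{}\label{borger}\emph{Witt spaces.}
We use the following results of \cite{B2} (15.1, 15.2, 15.4, 15.7). Let $Z'\to Z$ be an \'etale map of algebraic spaces. Then $W_n^*(Z')\to W_n^*(Z)$ is an \'etale map of algebraic spaces, and it is surjective if $Z'\to Z$ is. For any algebraic space $Z_1$ over $Z$, its pull-back to $W_n^*(Z_1)$ is $W_n^*(Z_1\times_ZZ')$. Its pull-back along a ghost component $w_i\colon Z\to W_n^*(Z)$ is $Z'$. Each $w_i$ is integral.

It follows, first for separated schemes and then in general, that $W_n^*(Z)$ is the same whether computed in sheaves or in stacks. If $T\to X$ is a smooth cover of an algebraic stack by an algebraic space, with nerve $T_\bullet$, then
\begin{equation}\label{colim}
W_n^*(X)=\colim W_n^*(T_\bullet),
\end{equation}
because $W_n^*$ is a left adjoint. For an open substack $X'\subseteq X$, the open subspaces $W_n^*(T_\bullet\times_XX')$ are compatible with pull-back. So $W_n^*$ preserves open immersions and open covers of algebraic stacks.

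\subsection{}\label{single}\emph{Single-prime notation.}
The functor $W_n^*$ commutes with restriction to open subsets of $S$, and away from $E$ its ghost map is an isomorphism. Each $\m\in E$ has a neighborhood $\Spec R$ which contains no other point of $E$ and on which $\m=\pi R$. There $W_n^*(X)$ is a finite disjoint union of copies of the $\m$-typical $W^*_{n_\m}(X)$. (See \cite{B2}, 10.4 and 10.6.)

Unless we say otherwise, we therefore take $S=\Spec R$, $E=\{\pi R\}$, and $n$ a positive integer. Write $R/\pi R=\bF_q$, of characteristic $p$. The \emph{special fiber} is the locus $\pi=0$, and $\Fr$ is its $q$-th power Frobenius map.

\subsection{}\label{formulas}\emph{Formulas.}
Each element of $W_n(A)$ is uniquely a sum $\sum_{j\leq n}V^j[a_j]$, and its ghost components are $w_i=\sum_{j\leq i}\pi^ja_j^{q^{i-j}}$. We have
\[
V(x)\,y=V(xF(y)),\qquad FV=\pi,\qquad F[a]=[a^q].
\]
The $i$-th graded piece of the $V$-filtration is $A$, with $W_n(A)$ acting through $w_i$. Since $(V^j[a])^2=\pi^jV^j[a^2]$, the kernel of $w_0$ is nil modulo $\pi$. On the special fiber, $w_i=w_0\circ\Fr^i$. For $j\geq1$, truncation and $w_j$ give a surjection
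\begin{equation}\label{milnor}
W_j(A)\longrightarrow W_{j-1}(A)\times_{A/\pi^jA}A.
\end{equation}
Its kernel is $\{V^j[a]:\pi^ja=0\}$, which has square zero. (Compare \cite{B1}, 8.1.)

\section{Actions of diagonalizable groups}

Here $\nu$ denotes a finite diagonalizable group scheme over $R$ of $p$-power order. An action of $\nu$ on $\Spec A$ is a grading of $A$ by the character group. The special fiber of $\nu$ is infinitesimal, so the integral map $\Spec A\to\Spec A_0$ is a universal homeomorphism on special fibers.

\subsection{}\label{weil}\emph{Weil restriction.}
Let $Z\to\sZ$ be a $\nu$-torsor of algebraic stacks, and let $P\to Z$ be a smooth map from an affine scheme. The Weil restriction $\sP'\to\sZ$ of $P$ is representable, because $Z\to\sZ$ is finite locally free (\cite{SP}, Tag 05YF). By the functorial criteria it is smooth, and it is \'etale if $P\to Z$ is. It is separated if $P\to Z$ is, since this Weil restriction preserves products and closed immersions. The stack $P'=\sP'\times_\sZ Z$ has a $Z$-map to $P$. So it is an algebraic space, and $\sP'=[P'/\nu]$.

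Let $k$ be an algebraically closed field over $\bF_q$, and let $\nu'\subseteq\nu_k$ be a subgroup. A map $B\nu'\to\sZ$ over $B\nu$ lifts to $\sP'$ whenever its image lies in that of $P$. Indeed, this amounts to lifting the map $\nu_k/\nu'\to Z$ to $P$, and $\nu_k/\nu'$ is local artinian.

\begin{lemma}\label{affine}
Let $\nu$ act on an algebraic space $Z$, and let $z$ be a geometric point of the special fiber. Then $z$ lifts, with the same stabilizer, to an affine $\nu$-scheme with an equivariant \'etale map to $Z$.
\end{lemma}

\begin{proof}
Apply \ref{weil} to $Z\to[Z/\nu]$ and an affine \'etale neighborhood $P$ of $z$. The orbit of $z$ lifts equivariantly to $P'$. The map $P'\to P$ is separated and \'etale, so $P'$ is a scheme (\cite{SP}, Tag 03XX). The orbit has only one point, so it has an invariant affine neighborhood (\cite{SP}, Tag 03JE).
\end{proof}

\begin{lemma}\label{hensel}
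Let $\nu$ act on $\Spec A$, where $A$ is a strictly henselian local ring in which $\pi$ is not a unit. Let $I$ be a proper homogeneous ideal, and let $P\to\Spec A$ be a smooth equivariant map of algebraic spaces.
\begin{enumerate}
\item If $P'\to P$ is \'etale and equivariant, then any lift to $P'$ of an equivariant map $\Spec A/I\to P$ is equivariant.
\item Every equivariant section of $P$ over $\Spec A/I$ extends to an equivariant section over $\Spec A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): The two maps $\nu\times\Spec A/I\to P'$ to be compared agree on an open subscheme containing the unit section, and their source is local.

(b): By \ref{affine} and (a), we may assume $P=\Spec B$. Let $\sigma\colon B\to A/I$ be the section. Choose homogeneous $b_1,\dots,b_c\in B$ whose differentials form a basis of $\Omega_{B/A}$ at the closed point of the section. After subtracting homogeneous lifts of the $\sigma(b_j)$, we have $\sigma(b_j)=0$. Then $B/(b_1,\dots,b_c)$ is graded, and it is \'etale over $A$ along $\sigma$. Its \'etale locus is invariant and has a section extending $\sigma$, because $A$ is henselian. That section is equivariant by (a).
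\end{proof}

\subsection{}\label{admissible}\emph{Admissible pairs.}
An \emph{admissible pair} $(Z,\nu)$ is an algebraic space $Z$ with a $\nu$-action which is free on $Z[1/\pi]$. A map of pairs is a homomorphism of groups together with a compatible map of spaces.

The stabilizer of an admissible pair is separated and locally of finite type over $Z$, and its unit section is surjective. It is therefore proper and quasi-finite, hence finite. A finite locally free groupoid with finite stabilizer has a categorical and geometric quotient in algebraic spaces, and the quotient map is affine (\cite{Ry}, Theorem 5.3). So we have a functorial quotient $Z\to Z/\nu$, which is \'etale-locally on $Z/\nu$ of the form $\Spec A\to\Spec A_0$.

\section{Graded Witt vectors}

The aim of this section is theorem \ref{vdk}, which does for certain smooth maps what \ref{borger} does for \'etale maps.

\subsection{}\emph{Definition.}
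Let $A$ be an $R$-algebra graded by an abelian group $L$. For $d\in L$, put
\[
W_n(A)_d=\Bigl\{\sum_iV^i[a_i] : a_i\in A_{q^id}\Bigr\}.
\]
If $A$ has no $\pi$-torsion, this is the set of $x$ such that $w_i(x)\in A_{q^id}$ for all $i$. Every $A$ is a graded quotient of such a ring. Hence $W_n(A)_d$ is always an $R$-submodule, and $W_n(A)_dW_n(A)_{d'}\subseteq W_n(A)_{d+d'}$. Define
\[
W_n^L(A)=\sum_{d\in L}W_n(A)_d\subseteq W_n(A).
\]
The sum need not be direct. It is a $W_n(A_0)$-subalgebra, functorial in the pair $(A,L)$, and $w_i$ maps it into $A_{q^iL}=\bigoplus_{d\in q^iL}A_d$.

\begin{lemma}\label{graded}
\begin{enumerate}
\item The $i$-th graded piece of the $V$-filtration induced on $W_n^L(A)$ is $A_{q^iL}$. In particular, the ghost map identifies $W_n^L(A)[1/\pi]$ with $\prod_iA_{q^iL}[1/\pi]$.
\item If $A_0\to A_0'$ is \'etale, then $W_n^L(A\otimes_{A_0}A_0')=W_n^L(A)\otimes_{W_n(A_0)}W_n(A_0')$.
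\item Let $M=(\bZ/q^n)^e$, with basis $\epsilon_1,\dots,\epsilon_e$. Grade $C=A[t_1^{\pm1},\dots,t_e^{\pm1}]$ by $L\times M$, giving $t_j$ degree $(l_j,\epsilon_j)$ for some $l_j\in L$. Then $W_n^{L\times M}(C)$ is the Laurent polynomial ring over $W_n^L(A)$ on $[t_1],\dots,[t_e]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): We show by induction on $i$ that each $x\in W_n^L(A)$ in the image of $V^i$ is a sum of elements $x_d\in W_n(A)_d$ in the image of $V^i$. Suppose $x$ is so written. The condition on $x_d$ depends only on $q^id$, so we can collect terms and assume the elements $q^id$ are distinct. The $i$-th Witt component of $x$ is the sum of those of the $x_d$, which have distinct degrees. It therefore lies in $A_{q^iL}$, and if it vanishes, each $x_d$ is in the image of $V^{i+1}$. Conversely, $V^i[a]\in W_n^L(A)$ for $a\in A_{q^id}$. The last statement holds because the ghost map is triangular, with $\pi^i$ on the $i$-th graded piece.

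(b): By \ref{borger}, $W_n(A_0')$ is flat over $W_n(A_0)$, and its base change along $w_i$ is $A_0'$. So both sides have graded pieces $A_{q^iL}\otimes_{A_0}A_0'$.

(c): For $i\leq n$ we have $C_{q^i(L\times M)}=A_{q^iL}[t_1^{\pm q^i},\dots,t_e^{\pm q^i}]$, and $[t_j]$ acts on this graded piece by $t_j^{q^i}$. So the map from the Laurent polynomial ring is bijective on graded pieces.
\end{proof}

\subsection{}\label{global}\emph{Graded Witt spaces.}
Let $(Z,\nu)$ be admissible, and let $L$ be the character group of $\nu$. For an \'etale map $\Spec A_0\to Z/\nu$, let $\Spec A$ be its pull-back to $Z$. By \ref{borger} and \ref{graded}(b), the rings $W_n^L(A)$ define a quasi-coherent algebra on $W_n^*(Z/\nu)$. Let $W_n^\nu(Z)$ be its relative spectrum. This algebraic space is functorial in the pair, and it equals $W_n^*(Z)$ when $\nu$ is trivial.

The maps $w_i\colon Z\to W_n^\nu(Z)$ are integral, and $w_i$ is invariant under the $q^i$-torsion subgroup $\nu[q^i]$. The map $w_0$ is a closed immersion. Its ideal is generated by elements $V^j[a]$ with $j\geq1$ and $a\in A_{q^jd}$. So by \ref{formulas}, each $w_i$ is a universal homeomorphism on special fibers. By \ref{graded}(a),
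\begin{equation}\label{generic}
W_n^\nu(Z)[1/\pi]=\coprod_{i=0}^nZ[1/\pi]/\nu[q^i].
\end{equation}

\begin{theorem}\label{vdk}
Let $(Z,\nu)$ be admissible, and put $\mu=\mu_{q^n}^e$. Let $\nu\times\mu$ act on an algebraic space $Z'$, with $\mu$ acting freely. Let $Z'\to Z$ be smooth, equivariant for $\nu\times\mu\to\nu$, and of relative dimension $e$ over the special fiber. Then $(Z',\nu\times\mu)$ is admissible, and the following hold.
\begin{enumerate}
\item The map $W_n^{\nu\times\mu}(Z')\to W_n^\nu(Z)$ is smooth.
\item For any map of admissible pairs $(Z_1,\nu_1)\to(Z,\nu)$, its pull-back to $W_n^{\nu_1}(Z_1)$ is $W_n^{\nu_1\times\mu}(Z_1\times_ZZ')$.
\item Its pull-back along $w_i\colon Z\to W_n^\nu(Z)$ is $Z'/\mu[q^i]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Admissibility is clear. Functoriality gives comparison maps in (b) and (c), and all three statements are \'etale-local on $W_n^{\nu\times\mu}(Z')$. Away from $\pi$ all the actions are free, and the statements follow from (\ref{generic}). For (a), note that $Z'/\mu[q^i]$ is smooth over $Z$ because its fppf cover $Z'$ is.

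It remains to work near a geometric point $z'$ of the special fiber of $Z'$. We may localize in the \'etale topology of the quotient spaces, so let $Z=\Spec A$ and $Z'=\Spec B$, graded by $L$ and $L\times M$. Since $\mu$ acts freely, its orbit map at $z'$ is a closed immersion. So for each $j$, some element of $M$-degree $\epsilon_j$ is nonzero at $z'$. The same is then true of one of its $L$-homogeneous components $t_j$. After inverting powers of the $t_j$, we get a graded map $C\to B$, with $C$ as in \ref{graded}(c).

This map is \'etale at $z'$. Indeed, both rings are smooth of relative dimension $e$ over $A$ there, and the map on relative tangent spaces is surjective because $\Lie\mu=\Lie\Gm^e$ in characteristic $p$. Shrink so that it is \'etale.

Let $C_0^{\rm sh}$ be the strict henselization of $C_0$ at $z'$. Then $C\otimes_{C_0}C_0^{\rm sh}$ is strictly henselian. Over it, $\Spec B$ has a section through $z'$, which is equivariant by \ref{hensel}(a). This equivariant section is defined over some \'etale $C_0$-algebra $C_0'$. It identifies $C\otimes_{C_0}C_0'$ with a factor of $B\otimes_{C_0}C_0'$ cut out by an idempotent of degree $0$. So, localizing once more, we may assume that $B=C\otimes_{C_0}B_0$, with $B_0$ \'etale over $C_0$. By \ref{graded},
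\begin{equation}\label{model}
W_n^{L\times M}(B)=W_n^L(A)\bigl[[t_1]^{\pm1},\dots,[t_e]^{\pm1}\bigr]\otimes_{W_n(C_0)}W_n(B_0).
\end{equation}
This proves (a). By \ref{borger} and \ref{graded}, the same formula holds after a graded base change $A\to A_1$, with $W_n^{L_1}(A_1)$ in place of $W_n^L(A)$. This proves (b). Finally, the base change of (\ref{model}) along $w_i\colon W_n^L(A)\to A$ is
\[
A[t_1^{\pm q^i},\dots,t_e^{\pm q^i}]\otimes_{C_0}B_0=B^{\mu[q^i]},
\]
which proves (c).
\end{proof}

\section{Toral charts}

\subsection{}\emph{Definition.}
A \emph{toral chart} of an algebraic stack $X$ consists of an admissible pair $(U,\mu)$, with $\mu=\mu_{q^n}^e$ for some $e\geq0$, and a representable map $[U/\mu]\to X$. We require $U\to X$ to be smooth, and of relative dimension $e$ over the special fiber. Representability means that $\mu$ acts freely on $T\times_XU$ for every algebraic space $T$ over $X$.

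\begin{theorem}\label{charts}
An ordinary algebraic stack $X$ is covered by toral charts.
\end{theorem}

\begin{proof}
Away from $\pi$, any smooth chart will do, with $e=0$. So let $x\in X(k)$ be a geometric point of the special fiber, and put $G=\Aut(x)$. Write $q^n=p^r$, and let $G_{(j)}$ be the kernel of the relative $p^j$-th power Frobenius of $G$. An infinitesimal group over $k$ containing no $\alpha_p$ is diagonalizable (\cite{DG}, IV, \S3, 3.7). By (O1), we can thus embed $G_{(r+1)}$ in a torus $\Gm^e$ over $k$. Put
\[
\mu=\mu_{q^n}^e,\qquad \nu=G_{(r)}=G_{(r+1)}\cap\mu_k .
\]
We also write $\nu$ for the corresponding diagonalizable subgroup of $\mu$ over $R$.

\emph{Step 1: an equivariant chart.}
Apply \ref{weil} to the torsor $X\to X\times B\mu$, a smooth affine chart around $x$, and the map $B\nu_k\to X\times B\mu$ given by the two inclusions of $\nu$. We get a smooth map $[U/\mu]\to X\times B\mu$ and a point $u\in U(k)$ over $x$. This point is fixed by $\nu$, and the induced map $\nu\to G$ is the inclusion. Replace $(U,u)$ by $(U\times(\Gm^e/\nu),(u,1))$, so that the stabilizer of $u$ is exactly $\nu$. By \ref{affine}, we may assume $U=\Spec A$. To \emph{shrink} $U$ will mean to pass to an invariant affine open neighborhood of $u$; these form a basis of neighborhoods.

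The relative inertia of $[U/\mu]\to X$ is trivial at $u$, so after shrinking it is unramified. At points of the special fiber it is also infinitesimal, and hence trivial.

\emph{Step 2: admissibility.}
Let $\lambda$ be one of the finitely many diagonalizable subgroups of $\mu$ of order $p$, and let $U^\lambda$ be its fixed locus. Suppose a point of $U^\lambda[1/\pi]$ specializes to a point $u'$ of the special fiber. The local ring $O$ of its closure at $u'$ is faithfully flat over $R_\m$. The map from $\lambda_O$ to the automorphism group of the resulting point of $X(O)$ is nontrivial, by step 1. This contradicts (O2).

Since $U^\lambda[1/\pi]$ is affine, its closure consists of specializations, and so misses the special fiber. Shrink $U$ to avoid all these closures. Then $\mu$ acts freely on $U[1/\pi]$. So $(U,\mu)$ is admissible, and $[U/\mu]\to X$ is injective on all stabilizers, hence representable.

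\emph{Step 3: the tangent space of the orbit.}
View $u$ as a point of $U_x=U\times_X\Spec k$. Let $Q\subseteq U_x$ be the preimage of the closed orbit $\mu_k/\nu\subseteq U\otimes_Rk$. Then $Q=(G\times\mu_k)/\nu$, with $\nu$ embedded diagonally. We claim that $\dim T_uQ=e$.

Pull back the $\nu$-torsor $G\times\mu_k\to Q$ along a tangent vector at $u$. The result is a local artinian scheme on which every nonunit function has vanishing $p^{r+1}$-th power. It therefore maps into $G_{(r+1)}\times\mu_k$. So $T_uQ$ is the Lie algebra of $(G_{(r+1)}\times\mu_k)/\nu$. By $(g,m)\mapsto gm^{-1}$, this group is a subgroup of $\Gm^e$ containing $\mu_k$. The claim follows.

\emph{Step 4: slicing.}
For each character $d$ of $\mu$ trivial on $\nu$, some element of $A_d$ is nonzero at $u$. Shrink so that these elements are units. The ideal of the orbit in $A\otimes_Rk$ is then generated by the $A_d$ with $d$ nontrivial on $\nu$, together with the elements $g-g(u)$ for $g\in A_0$. Hence the annihilator of $T_uQ$ in $T_u^*U_x$ has a basis
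\[
df_1,\dots,df_a,\ dg_1,\dots,dg_b,
\]
where the $f_i$ are homogeneous and vanish at $u$, and the $g_j$ have degree $0$. Let $U'$ be the zero locus of the $f_i$. After shrinking, the $\mu$-invariant map $U'\to X\times\bA^b$ given by the $g_j$ is smooth of relative dimension $e$.

The image of $U'_x\to\bA^b_k$ is open and nonempty, so it contains a point with coordinates in a finite field. Lift this point to a map $\Spec R'\to\bA^b$, with $R'$ \'etale over $R$. Then $U'\times_{\bA^b}\Spec R'$ is a toral chart whose image contains $x$.
\end{proof}

\section{The Witt stack of an ordinary stack}

We now prove the existence part of theorem A. Let $X$ be ordinary.

\subsection{}\label{construction}\emph{Construction.}
Cover $X$ by toral charts. We write as if there were only one, $(U,\mu)$. In general, each space below is a disjoint union over tuples of charts, and powers of $\mu$ become products of the corresponding groups.

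Let $U_\bullet$ be the nerve of $U\to X$. The group $\mu^{l+1}$ acts on $U_l$, the quotient stacks form the nerve of $[U/\mu]\to X$, and $(U_l,\mu^{l+1})_l$ is a simplicial admissible pair. Put
\[
\tU_l=W_n^{\mu^{l+1}}(U_l).
\]
Every projection $U_l\to U_{l'}$ satisfies the hypotheses of \ref{vdk}. So the face maps of $\tU_\bullet$ are smooth. Moreover, if $\{0,\dots,l\}$ is the union of two subsets with nonempty intersection, then $\tU_l$ is the fiber product of the two corresponding faces over their common face. Thus $\tU_\bullet$ is the nerve of a smooth groupoid in algebraic spaces. Let $\bW$ be its quotient, an algebraic stack. The maps of pairs $(U_l,1)\to(U_l,\mu^{l+1})$ give a map $W_n^*(U_\bullet)\to\tU_\bullet$ and hence, by (\ref{colim}), a map
\[
h\colon W_n^*(X)\longrightarrow\bW .
\]

\begin{proposition}\label{ghost}
We have $X\times_{w_i,\bW}\tU_m=[U_m/\mu^{m+1}[q^i]]$. In particular, $h$ satisfies \textup{(W2)} and \textup{(W3)}.
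\end{proposition}

\begin{proof}
The stacks $N_l=[U_l/\mu^{l+1}[q^i]]$ form the nerve of the cover $N_0\to X$. The maps $w_i$ give a map $N_\bullet\to\tU_\bullet$, which induces $w_i\colon X\to\bW$ on quotients. For the first statement, it suffices to show that $N_1\to N_0\times_{\tU_0}\tU_1$ is an isomorphism. After the fppf base change $U\to N_0$, this is \ref{vdk}(c).

So the ghost map pulls back to $\coprod_i[U/\mu[q^i]]\to\tU_0$, and (W2) follows from \ref{global}. Over an affine scheme \'etale over $\tU_0$, each summand is the quotient of an affine scheme by a diagonalizable group. This gives (W3).
\end{proof}

\subsection{}\label{notation}\emph{Notation.}
For an affine scheme $D$ \'etale over some $\tU_m$, and for $0\leq j\leq n$, put
\[
D^j_\bullet=W_j^*(U_\bullet)\times_\bW D,\qquad
\sD^j=W_j^*(X)\times_\bW D=\colim D^j_\bullet,\qquad
\sZ_j=X\times_{w_j,\bW}D.
\]
By \ref{ghost}, we have $\sZ_j=[Z_j/\mu^{m+1}[q^j]]$, where $Z_j\to D$ is integral and is a universal homeomorphism on special fibers. Note that $\sD^0=Z_0$.

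\begin{proposition}\label{cohomology}
The map $\Gamma(D,\sO)\to R\Gamma(D^n_\bullet,\sO)$ is an isomorphism. Consequently $R\Gamma(\bW,\sO)=R\Gamma(W_n^*(U_\bullet),\sO)$, which is the Witt vector cohomology of $X$.
\end{proposition}

\begin{proof}
By \ref{vdk}(b), we have
\[
W_n^*(U_l)\times_\bW\tU_m=W_n^*(U_l)\times_{\tU_l}\tU_{l+m+1}=W_n^{1\times\mu^{m+1}}(U_l\times_XU_m).
\]
The projection to $\tU_m$ comes from a map of pairs, so it respects the $V$-filtrations. By \ref{graded}(a), the map in question is given on the $j$-th graded pieces by
\[
\Gamma(\sZ_j,\sO)\longrightarrow R\Gamma(U_\bullet\times_X\sZ_j,\sO)=R\Gamma(\sZ_j,\sO).
\]
This is an isomorphism by \ref{notation}. The second statement follows by descent along $\tU_\bullet$.
\end{proof}

\begin{lemma}\label{lifting}
Suppose given a jointly surjective family of smooth representable maps to $\sD^n$, and a point $d$ of $D$. After $D$ is replaced by an \'etale neighborhood of $d$, one member $\sP\to\sD^n$ of the family has a section.
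\end{lemma}

\begin{proof}
Away from $\pi$, the map $h$ is an isomorphism and the statement is clear. So let $d$ lie in the special fiber. Over the strict henselization of $D$ at $d$, each $Z_j$ becomes the spectrum of a strictly henselian local ring. Sections found there spread out to an \'etale neighborhood of $d$, by local finite presentation. In particular, some $\sP$ has a section over $\sD^0=Z_0$. We will show that a section $s$ over $\sD^{j-1}$ extends to $\sD^j$, after $D$ is localized again.

By (\ref{milnor}), the restriction of $w_j\colon\sZ_j\to\sD^j$ to the locus $\pi^j=0$ factors through $\sD^{j-1}$. So $s$ gives a section of $\sP$ over this locus. By \ref{hensel}(b), we may assume that it extends to a section $s'$ over $\sZ_j$.

Let $\bar D_l\subseteq D^j_l$ be the closed subspace defined by the kernel of (\ref{milnor}). The space $D^j_l$ is flat over $W_j^*(U_l)$. So $\bar D_l$ is \'etale-locally the spectrum of the fiber product of the coordinate rings of $D^{j-1}_l$ and $U_l\times_X\sZ_j$, taken over the reduction of the latter modulo $\pi^j$. The spectrum of a fiber product of rings along a surjection is the pushout in the category of all algebraic spaces (\cite{TT}, Theorem 4.2.1). Hence $s$ and $s'$ glue uniquely to a section over $\bar D_l$, compatibly as $l$ varies.

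It remains to extend this section across the square-zero thickening $\bar D_\bullet\subseteq D^j_\bullet$. By flatness, its ideal is the direct image of the $\pi^j$-torsion in the structure sheaf under the affine map $w_j\colon U_\bullet\times_X\sZ_j\to D^j_\bullet$. Since $\sP$ is smooth, the extensions form a torsor, on the \'etale topos of $D^j_\bullet$, under the direct image of
\[
\mathcal F=s'^*T_{\sP/\sD^n}\otimes\ker(\pi^j\colon\sO_{\sZ_j}\to\sO_{\sZ_j}).
\]
The class of this torsor lies in $H^1(U_\bullet\times_X\sZ_j,\mathcal F)=H^1(\sZ_j,\mathcal F)=0$. So the section extends over $D^j_\bullet$, that is, over $\sD^j$.
\end{proof}

\begin{proposition}\label{universal}
For every algebraic stack $Y$ over $S$ and every $D$ as in \textup{\ref{notation}}, the functor $Y(D)\to\Hom_S(\sD^n,Y)$ is an equivalence. Hence $h$ satisfies \textup{(W1)}, and so does its restriction to any open subset of $S$.
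\end{proposition}

\begin{proof}
As $D$ varies, both sides form stacks on the small \'etale site of $\tU_m$. Call $Y$ \emph{good} if the map between them is an equivalence. Affine schemes are good by \ref{cohomology}.

Suppose $Y$ has a smooth cover by affine schemes $Y_a$ such that each $Y_a\times_YY_b$ is good. By \ref{lifting}, any map $\sD^n\to Y$ lifts to some $Y_a$ locally on $D$, and so it comes locally from $Y(D)$. Any two objects of $Y(D)$ come locally from points $y\in Y_a(D)$ and $y'\in Y_b(D)$. The isomorphisms between them, over $D$ or over $\sD^n$, are the lifts of $(y,y')$ to $Y_a\times_YY_b$, and these agree. So $Y$ is good. This applies first to separated schemes, then to algebraic spaces, and then to algebraic stacks.

The second statement follows because $\bW=\colim\tU_\bullet$ and $W_n^*(X)=\colim W_n^*(X)\times_\bW\tU_\bullet$, and likewise over an open subset of $S$.
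\end{proof}

\subsection{}\label{existence}\emph{Proof of existence in theorem A.}
Let $S$, $E$, $n$ be general. Over each neighborhood $\Spec R$ of \ref{single}, take the appropriate disjoint union of copies of the stack just constructed. Away from $E$, take $\coprod_{[0,n]}X$. The overlaps of these open sets avoid $E$, and there $h$ identifies each piece with $W_n^*(X)$. So the pieces glue. Properties (W2) and (W3) are local, and (W1) follows from \ref{universal} by Zariski descent. \qed

\subsection{}\label{examples}\emph{Examples.}
Let $X=[\Spec A/\Gm^e]$, and suppose $\mu_p^e$ acts freely on $\Spec A[1/\pi]$. Then $\Spec A$ is a toral chart. By \ref{graded}(a), the gradings by $\bZ^e$ and by $(\bZ/q^n)^e$ define the same subring of $W_n(A)$. So \ref{graded}(c) gives
\[
\bW=\Bigl[\Spec\Bigl(\bigoplus_{d\in\bZ^e}W_n(A)_d\Bigr)\Big/\Gm^e\Bigr].
\]
In the $p$-typical case, with $A=\bF_p[x]$ and $x$ of degree $1$, this ring is the polynomial ring on $[x]$ over $\bZ/p^{n+1}$.

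Still in the $p$-typical case, let $X=BA$, where $A$ is an ordinary abelian variety of dimension $e$ over an algebraically closed field $k$ of characteristic $p$. The subgroup $A_{(n)}\cong\mu_{p^n}^e$ makes $\Spec k$ a toral chart. Then $\tU_0=\Spec W_n(k)$, and $\tU_1$ is a smooth group lifting $A$, hence an abelian scheme $\tilde A$. So $\bW=B\tilde A$. The map $h$ gives a homomorphism $A(k)\to\tilde A(W_n(k))$ which splits the reduction map. On $p$-power torsion points, it splits the connected--\'etale sequence of $\tilde A[p^\infty]$. Thus $\tilde A$ is the Serre--Tate canonical lift.

\section{Obstructions}

This section completes the proof of theorem A. Let $X$ be any algebraic stack, and let $h\colon W_n^*(X)\to Y$ be any map to an algebraic stack. Conditions (O1) and (O2) concern one prime at a time, so we keep the notation of \ref{single}. On the special fiber, the map $w_1\colon X\to Y$ equals $w_0\circ\Fr$. It therefore kills the image of every homomorphism from $\mu_p$ or $\alpha_p$ to a stabilizer there.

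\begin{proposition}\label{mup}
If $h$ satisfies \textup{(W2)}, then $X$ satisfies \textup{(O2)}.
\end{proposition}

\begin{proof}
Let $\rho\colon\mu_{p,O}\to\Aut(x)$ be as in (O2). We may assume $O$ is strictly henselian. Consider the composition $B\mu_{p,O}\to X\xrightarrow{w_1}Y$, and let $P\to Y$ be a smooth cover by a scheme. Over the closed point the composition kills $\mu_p$, and so it lifts to $P$. By \ref{hensel}(b), applied to $O$ with the trivial grading, it lifts over $O$. Thus $\rho$ factors through the kernel of $\Aut(x)\to\Aut(w_1(x))$. By (W2), this kernel is separated over $O$ and trivial over $O[1/\pi]$. Since $\mu_{p,O}$ has no $\pi$-torsion, $\rho$ is trivial.
\end{proof}

\begin{proposition}\label{acyclic}
If $h$ satisfies \textup{(W2)} and \textup{(W3)}, then $X$ satisfies \textup{(O1)}.
\end{proposition}

\begin{proof}
Suppose $\alpha_p\subseteq\Aut(x)$ for a geometric point $x\in X(k)$. The composition $B\alpha_p\to X\xrightarrow{w_1}Y$ factors through $\Spec k$, and hence through one of the affine schemes $D$ of (W3). We get a representable map $i\colon B\alpha_p\to\sZ=X\times_{w_1,Y}D$.

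For $T$-valued points $a,b$ of the special fiber of $X$, the map $\Isom(a,b)\to\Isom(w_1a,w_1b)$ is the relative Frobenius of $\Isom(a,b)$ over $T$, because $w_0$ is a monomorphism. It is finite, since $\Isom(a,b)$ is locally of finite type over $T$. As $D$ is separated, the special fiber of $\sZ$ therefore has finite diagonal. So $\Spec k\to\sZ$ is affine, and so is its quotient $i$. Then $H^1(B\alpha_p,\sO)=H^1(\sZ,i_*\sO)=0$. But this group is $\Hom(\alpha_p,\Ga)$, which is nonzero.
\end{proof}

\begin{proposition}\label{alphap}
For the $p$-typical Witt vectors over $\bZ$, the map $w_0\colon X\to Y$ kills every subgroup $\alpha_p$ of every geometric stabilizer.
\end{proposition}

\begin{proof}
By restricting $h$, we may assume $n=1$. A subgroup $\alpha_p\subseteq\Aut(x)$, for $x\in X(k)$, gives an object $y\in Y(W_1(k))$ and homomorphisms $\alpha_p(C)\to\Aut(y)(W_1(C))$, natural in the $k$-algebra $C$. Let $P$ be the pull-back along $y$ of a smooth cover of $Y$ by a scheme. The group $\Aut(y)$ acts freely on $P$. Choose a nonempty \'etale chart $\Spec B\to P$. If $C$ is local artinian with residue field $k$, then $c\in\alpha_p(C)$ acts on $P_{W_1(C)}$ trivially modulo a nilpotent ideal. So it lifts uniquely to an automorphism $\rho(c)$ of $B\otimes_{W_1(k)}W_1(C)$ with the same property.

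Take $C=k[s,t]/(s^p,t^p)$, and let $J$ be the kernel of $W_1(C)\to W_1(k)$. It is killed by $p$ and by the image of $V$. As a vector space over $k=W_1(k)/p$, it has a basis consisting of the $[s^at^b]$ and the $V[s^at^b]$, for $0\leq a,b<p$ not both zero. The analogous statement holds for $k[t]/(t^p)$. By naturality, there are thus linear endomorphisms $D_i,D_i'$ of $B/pB$ such that
\[
\rho(c)=1+\sum_{0<i<p}[c]^iD_i+\sum_{0<i<p}V[c^i]D_i'\qquad(c=s,\ t,\ s+t).
\]
Compare the coefficients of $V[st^{p-1}]$ in the equation $\rho(s)\rho(t)=\rho(s+t)$. On the left the coefficient is $0$. On the right, we have
\[
[s+t]=[s]+[t]+V\Bigl[\sum_{0<a<p}\tfrac1p\tbinom pa s^at^{p-a}\Bigr].
\]
For $i\geq2$ we have $[s+t]^i=([s]+[t])^i$, and the terms $V[(s+t)^i]$ involve only monomials of degree less than $p$. So the coefficient is $D_1$, and hence $D_1=0$.

But $D_1$ is the derivation by which $\Lie\alpha_p$ acts on $B/pB$. Therefore $\alpha_p\to\Aut(w_0(x))$ is not injective, and so it is trivial.
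\end{proof}

\subsection{}\emph{End of the proof of theorem A.}
Existence was proved in \ref{existence}. The converse follows from \ref{mup} and \ref{acyclic}, and the statement over $\bZ$ from \ref{mup} and \ref{alphap}. \qed

\subsection{}\emph{Remark.}
For general $S$, property (W2) alone does not imply (O1). If $R=\bF_q[\pi]$, the Teichm\"uller map is a ring map. For every algebraic stack $X$ over $R/\pi R$, it gives a map $W_n^*(X)\to X\otimes_{\bF_q}R/\pi^{n+1}R$ satisfying (W2).

\begin{proposition}\label{noadjoint}
Let $X$ be $B\Ga$ over $\bF_q$. Then no map $h\colon W_n^*(X)\to Y$ to an algebraic stack satisfies \textup{(W1)}.
\end{proposition}

\begin{proof}
Let $y\in Y(W_n(\bF_q))$ be the image of the base point, and let $H$ be the automorphism group of its reduction to $\bF_q$. Put $C=\bF_q[\varepsilon]/(\varepsilon^2)$. The kernel of $W_n(C)\to W_n(\bF_q)$ has square zero and is killed by $\pi$. So there is a $W_n(\bF_q)$-algebra map $W_n(C)\to C$ sending $V^n[\varepsilon]$ to $\varepsilon$. The element $\varepsilon\in\Ga(C)$ gives an automorphism of $y$ over $W_n(C)$ and hence, through this map, an element $\xi\in\Lie H$.

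Let $N$ be the nilpotent Jordan block of size $d$. For every $\bF_q$-algebra $A$, the map $c\mapsto1+V^n[c]N$ is a homomorphism $A\to\mathrm{GL}_d(W_n(A))$. This defines a map $W_n^*(X)\to B\mathrm{GL}_d$. If it factors through $h$, then some homomorphism $H\to\mathrm{GL}_d$ sends $\xi$ to $N$. The span of $N,N^p,N^{p^2},\dots$ then has dimension at most $\dim\Lie H$. This fails for large $d$.
\end{proof}

For general $E$, the same proof applies to any one of the summands in \ref{single}.

\section{Algebraicity of $W_n^*(X)$}

This section proves theorem B. The notation is again that of \ref{single}.

\subsection{}\label{test}\emph{Test rings.}
Let $C$ be a local $R$-algebra whose residue field $k$ is an algebraically closed extension of $\bF_q$. Then $W_n(C)$ is local (\cite{B2}, 16.15), say with maximal ideal $\mathfrak n$. Let $B$ be the strict henselization of a polynomial ring $W_n(C)[t_1,\dots,t_d]$ at the prime ideal generated by $\mathfrak n$. Its maximal ideal is $\mathfrak nB$. Let $K$ be its residue field.

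\begin{lemma}\label{powers}
Suppose that $n\geq2$ or that $\pi\neq0$ in $C$. Let $A$ be an $R$-algebra, and let $\psi\colon W_n(A)\to B$ be a map of $W_n(R)$-algebras. Then the induced map $\bar\psi\colon A\to K$ takes values in the subfield $K^q$ of $q$-th powers.
\end{lemma}

\begin{proof}
The ring $B'=B\otimes_{W_n(C),w_0}C$ is strictly henselian and faithfully flat over $C$. By (\ref{milnor}) and induction, $W_n(B')$ is strictly henselian with residue field $K$. So $t_j\mapsto[t_j]$ extends to a local $W_n(C)$-algebra map $\iota\colon B\to W_n(B')$ inducing the identity on $K$. Write
\[
\iota\psi(V[a])=[\alpha(a)]+V(z(a)),\qquad \alpha(a)\in B',\quad z(a)\in W_{n-1}(B'),
\]
and let $\bar z(a)\in K$ be the residue of $z(a)$. The element $\psi(V[a])$ lies in $\mathfrak nB$, since its square is divisible by $\pi$. The ideal generated by $\mathfrak n$ in $W_1(K)$ is $V(K^q)$. Hence $\bar z(a)\in K^q$, and it suffices to prove that $\bar z=\bar\psi$.

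Apply $\iota\psi$ to the identity $V[a]V[b]=V(1)V[ab]$. The zeroth components give $\alpha(a)\alpha(b)=0$. In particular $\alpha(a)^q=0$, so $[\alpha(a)]$ kills the image of $V$. What remains is $\pi z(a)z(b)=\pi z(ab)$. By our assumption, $\pi$ is nonzero in the local ring $W_{n-1}(B')$. So $\bar z$ is multiplicative.

Now apply $\iota\psi$ to the identity $V[a^q]=[a]V(1)$. We get $z(a^q)=F(\iota\psi[a])$. Therefore $\bar z(a)^q=\bar z(a^q)=\bar\psi(a)^q$, as needed.
\end{proof}

\begin{proposition}\label{necessary}
Suppose $X$ and $W_n^*(X)$ are algebraic stacks, and let $x\in X(k)$ be a geometric point of the special fiber.
\begin{enumerate}
\item The map $\Aut(x)\to\Aut(w_0(x))$ is a monomorphism.
\item If $n\geq2$, or if $\pi$ vanishes on no neighborhood of $x$, then $\Aut(x)$ is \'etale.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T\to X$ be a smooth cover by a scheme. Put $H=\Aut(w_0(x))$ and $Q=\Spec k\times_{W_n^*(X)}W_n^*(T)$. Then $Q$ is an algebraic space on which $H$ acts freely.

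(a): For any stack $Z$ and any reduced $\bF_q$-scheme $D$, the map $w_0\colon Z(D)\to W_n^*(Z)(D)$ is an equivalence. Indeed, this holds for affine $Z$ by \ref{formulas}, and both sides, as stacks on the small \'etale site of $D$, commute with colimits in $Z$. So $w_0$ identifies the smooth space $T_x=\Spec k\times_XT$ with $Q_{\rm red}$. The inclusion $T_x\to Q$ is equivariant for $\Aut(x)\to H$, and $\Aut(x)$ acts freely on $T_x$. This proves (a).

(b): By (a), it suffices to show that $\Lie H=0$, and for this we may enlarge $k$. Let $C$ be a flat local extension, with residue field $k$, of a local ring of $T$ above $x$ (\cite{SP}, Tag 03C3). It satisfies the hypothesis of \ref{powers}.

The map $W_n^*(T)\to W_n^*(X)$ is an epimorphism. So some smooth cover $P\to W_n^*(X)$ by a scheme factors through it. The pull-back of $P$ to $\Spec W_n(C)$ is smooth and surjective, and its closed fiber $P_x$ has an $H$-equivariant map $f\colon P_x\to Q$. Using \'etale coordinates, we see that the strict henselization of this pull-back at a generic point of $P_x$ is a ring $B$ as in \ref{test}. We obtain a point $\eta\colon\Spec K\to P_x$, and a $B$-valued point of
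\[
\Spec W_n(C)\times_{W_n^*(X)}W_n^*(T)
\]
which reduces to $f(\eta)$.

Evaluation on a strictly henselian ring commutes with colimits of stacks. So \ref{powers} has the following consequence for every stack $Z$: on points compatible with the $W_n(R)$-algebra structure of $B$, the reduction map $W_n^*(Z)(B)\to Z(K)$ factors through $Z(K^q)$, naturally in $Z$. Applying this to the diagram $\Spec C\to X\leftarrow T$, we see that $f(\eta)$ factors through $\Spec K^q$.

The tangent vectors of $P_x$ at $\eta$ are the $k$-derivations of $K$, and these kill $K^q$. So the differential of $f$ at $\eta$ is zero. But it is injective on $\Lie H$, because $f$ is equivariant and $H$ acts freely on $Q$. Hence $\Lie H=0$.
\end{proof}

\begin{proposition}\label{exception}
Suppose that $n=1$, that $\pi=0$ on $X$, and that $X$ satisfies \textup{(O1)}. Then the map $h\colon W_1^*(X)\to\bW$ of \textup{\ref{construction}} is an isomorphism.
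\end{proposition}

\begin{proof}
Locally on $U_l/\mu^{l+1}$, write $U_l=\Spec A$, graded by $L=M^{l+1}$, where $M$ is the character group of $\mu$. For a nonempty subset $\sigma\subseteq\{0,\dots,l\}$, let $I_\sigma\subseteq W_1(A)$ be spanned by the $V[a]$, where $a$ is homogeneous and its degree $(d_0,\dots,d_l)$ has support exactly $\sigma$. We have $qL=0$, and $w_1$ takes values in $A_0$. So each $I_\sigma$ is an ideal, and \ref{graded}(a) gives
\[
W_1(A)=W_1^L(A)\oplus\bigoplus_\sigma I_\sigma,\qquad I_\sigma I_\tau=0.
\]
By \ref{vdk}(c) with $i=1$, the module $I_\sigma$ on $\tU_l$ is the pull-back of the corresponding module on the face indexed by $\sigma$.

Thus, for any $R$-algebra $B$, a $B$-valued point of $W_1^*(U_l)$ is a simplex in $\tU_l(B)$ together with a \emph{label} on each nonempty face. A label is a linear form on a $B$-module depending only on that face. The only constraint is that the product of any two values of the labels be zero.

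By (\ref{colim}), $W_1^*(X)$ is the stackification of $B\mapsto\Pi(B)$, where $\Pi(B)$ is the groupoid generated by the labeled edges, with one relation for each labeled triangle. The map $h$ forgets the labels. It has a section $s$, which makes all labels zero.

For a labeled vertex $a$, let $e_a\colon a\to sh(a)$ be the edge with label zero over the identity of $h(a)$. Let $f\colon a\to b$ be a labeled edge. Both $e_b\circ f$ and $sh(f)\circ e_a$ equal the edge $a\to sh(b)$ with label zero over $h(f)$. To see this, fill in the two triangles with the label zero; the constraint holds because every nonzero label already occurs in $f$. So $e$ is a natural isomorphism from the identity to $sh$, and $h$ is an equivalence.
\end{proof}

\subsection{}\emph{Proof of theorem B.}
By \ref{borger} and \ref{single}, the algebraicity of $W_n^*(X)$ is Zariski-local on $X$, and we can treat one prime at a time. It is clear away from $E$. Near a point satisfying (a), the inertia is unramified, so $X$ has an \'etale cover $T$ by a scheme (\cite{SP}, Tag 06N3). Then $W_n^*(T_\bullet)$ is the nerve of an \'etale groupoid, by \ref{borger}, and $W_n^*(X)$ is its quotient. Near a point satisfying (b), apply \ref{exception}; condition (O1) holds because every point of the special fiber satisfies (a) or (b).

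Conversely, suppose $W_n^*(X)$ is algebraic and $\Aut(x)$ is not \'etale. By \ref{necessary}(b), we have $n_\m=1$, and $\m\sO_X$ vanishes near $x$. If $S=\Spec\bZ$, then $\Aut(x)$ contains no $\alpha_p$, by \ref{necessary}(a) and by \ref{alphap} applied to $Y=W_n^*(X)$. \qed

\end{document}
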